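\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\begin{document}

\title{The size of common stellar subdivisions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Adiprasito and Pak proved that any two triangulations of a polyhedron have a common stellar subdivision, and gave a cubic bound for its size in the plane. We show that, for planar triangulations with $n$ triangles, the size required in the worst case is $n^2\,2^{\Theta(\sqrt{\log n})}$. As a consequence, we obtain the same estimate for the number of weighted blowups in a strong factorization between simplicial toric threefolds.
\end{abstract}

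\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the cost of making two triangulations equal by stellar moves. A stellar move adds a point to a triangulation and joins it to the vertices of the simplices containing it. Alexander \cite{Al} proved that two triangulations of a polyhedron are related by such moves and their inverses. It remained unknown for a long time whether one can always reach a common subdivision using direct moves only. In dimension two this question was studied by Ewald \cite{Ew}, and it was answered affirmatively in all dimensions by Adiprasito and Pak \cite{AP}.

The same question arises in toric geometry, where a stellar move is a weighted blowup. Morelli \cite{Mo} and W{\l}odarczyk \cite{Wl} factored toric birational maps into blowups and blowdowns. Oda's strong factorization conjecture \cite{Od} asks that all the blowups come first. The theorem of Adiprasito and Pak is the weighted form of this conjecture. For smooth blowups, an algorithm was proposed in \cite{DK}, and the conjecture was recently proved for threefolds by Tschinkel and Zhang \cite{TZ}.

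Once existence is known, one is led to the following problems. Let $A$ and $B$ be triangulations of a polygon with at most $n$ triangles each.
\begin{enumerate}
\item Find how many triangles are needed in a stellar subdivision of $A$ that refines $B$.
\item Find how many triangles are needed in a common stellar subdivision of $A$ and $B$.
\item Find how many weighted blowups are needed in a strong factorization between toric threefolds.
\end{enumerate}

A subdivision as in Problem (1) exists by a classical lemma, see \cite{Ze}. The edges of $A$ and $B$ can cross about $n^2$ times, which gives a quadratic lower bound in all three problems. In the other direction, \cite[Theorem 3.1]{AP} gives $30n^3$ moves for triangulations of a convex polygon with at most $n$ vertices. These are the best bounds we know of in the literature. The difficulty is that the move which resolves one crossing creates new edges, and these produce new crossings.

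We first show that the correct exponent is $2$. The following statement is proved in Theorem \ref{thm:upper}. All logarithms are in base $2$.

\begin{Thm}\label{thm:A}
Any two triangulations of a polygon with at most $n\geq2$ triangles have a common stellar subdivision with at most $n^2\,2^{C\sqrt{\log n}}$ triangles, where $C$ is an absolute constant.
\end{Thm}

One might expect that the second factor can be removed, or at least replaced by a power of $\log n$. Theorem \ref{thm:lower} shows that this is impossible, already for Problem (1).

\begin{Thm}\label{thm:B}
For every $n\geq4$ there are triangulations $A$ and $B$ of a square, with $2n$ triangles each, such that every stellar subdivision of $A$ refining $B$ has at least
\[
\tfrac1{49}\,n^2\,2^{\sqrt{\frac18\log(n/4)}}
\]
triangles.
\end{Thm}

Thus the answer to both Problems (1) and (2) is $n^2\,2^{\Theta(\sqrt{\log n})}$. The two theorems carry over to fans, and give the answer to Problem (3).

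\begin{Thm}\label{thm:C}
Let $F(n)$ be the least integer such that any two complete simplicial fans in $\mathbb Z^3$ with at most $n$ maximal cones have a common refinement obtained from each of them by at most $F(n)$ star subdivisions. Then $F(n)=n^2\,2^{\Theta(\sqrt{\log n})}$.
\end{Thm}

Both bounds come from the order in which the points of an edge are added. A triangle crossed by many disjoint segments near one vertex is cheap to subdivide if we work towards that vertex. Two adjacent triangles may therefore ask for opposite orders on their common edge. We reverse an order by a recursive construction, and we prove that some recursion of this kind is forced. The checkpoints in our construction resemble those of Bennett's reversible simulation \cite{Be}. A superlinear lower bound for the related problem of binary plane partitions is due to T\'oth \cite{To}. We use no result of these two papers. The last step of the proof of Theorem \ref{thm:A} adapts the scaled fins and the shedding procedure of \cite[Section 3]{AP}.

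Here is the plan of the paper. Section \ref{sec:prelim} fixes the terminology. In Section \ref{sec:insert} we insert a family of segments into a triangulation. In Section \ref{sec:common} we pass from refinements to common subdivisions and prove Theorem \ref{thm:A}. Sections \ref{sec:lower} and \ref{sec:toric} contain the proofs of Theorems \ref{thm:B} and \ref{thm:C}. We close with some questions in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stellar subdivisions}
A \emph{polygon} is a compact connected surface in $\mathbb R^2$ with piecewise linear boundary. Triangulations are finite and face to face, with straight edges. We write $|A|$ for the number of triangles of $A$. We say that $S$ \emph{refines} $A$ if every triangle of $S$ lies in a triangle of $A$.

To \emph{star} a point $p$ is to join it to all the vertices of the triangles containing it. We call this a \emph{move}. If $p$ is already a vertex, we do nothing. A \emph{stellar subdivision} of $A$ is the result of a finite sequence of moves. The \emph{new edges} of a move are those which pass through the interior of an old triangle. The new edges of all the moves in a sequence have pairwise disjoint relative interiors.

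If $Q$ is a union of triangles, then the effect of a sequence of moves on $Q$ depends only on the subsequence of points lying in $Q$. This gives the following lemma.

\begin{Lem}\label{lem:glue}
Let $Q_1,\dots,Q_m$ be unions of triangles of a triangulation, with disjoint interiors. Let $X$ be a finite totally ordered subset of $\bigcup\partial Q_i$. For each $i$, suppose given a sequence of moves in $Q_i$ which on $\partial Q_i$ stars exactly the points of $X\cap Q_i$, in their order. Then there is a sequence of moves which induces all the given ones and stars $X$ in its order.
\end{Lem}
\begin{proof}
Go through $X$ in order. Before starring $x\in X$, perform in each $Q_i$ containing $x$ the interior moves that precede $x$ and have not yet been made. Perform the remaining interior moves at the end. A move in the interior of $Q_i$ does not affect the other pieces.
\end{proof}

\subsection{Chords and pencils}
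A \emph{chord} of a triangle $T$ is a segment through the interior of $T$ with endpoints on $\partial T$. It \emph{cuts off} a corner $u$ if its endpoints are interior points of the two sides at $u$. A \emph{$j$-pencil} with apex $u$ is a triangle divided into $j$ triangles by segments from $u$ to the opposite side, which is called the \emph{base}. The $j+1$ edges at $u$ are the \emph{spokes}.

\begin{Def}\label{def:res}
Let $T$ be a triangulated triangle with a family of disjoint chords. A \emph{resolution} of the chords is a sequence of moves in $T$ such that:
\begin{enumerate}[label=(\roman*)]
\item at the end, every chord is a union of edges;
\item the points starred on $\partial T$ are the endpoints of chords that were not vertices at the start;
\item every starred point either lies on a chord or has a new edge crossing a chord.
\end{enumerate}
The order in which the points in (ii) are starred is the \emph{boundary order}. The \emph{cost} of a chord is the final number of vertices on it.
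\end{Def}

Our basic operation is the following one.

\begin{Lem}\label{lem:sweep}
Let $ug_0g_1,\dots,ug_{j-1}g_j$ be triangles of a triangulation. Let $c$ be a segment running through them, which meets every edge $ug_i$ at an interior point, except that it may start at $g_0$. Star these points in any order. Then $c$ becomes a union of $j$ edges, which are the sides opposite to $u$ of the resulting triangles at $u$.
\end{Lem}
\begin{proof}
Starring $p\in ug_i$ replaces $ug_{i-1}g_i$ by $ug_{i-1}p$ and $pg_{i-1}g_i$. Starring $p'\in ug_{i-1}$ afterwards creates the edge $pp'$ and the triangle $upp'$. The other order is symmetric.
\end{proof}

\section{Inserting segments}\label{sec:insert}

In this section we bound the size of a stellar subdivision containing given segments. We first construct resolutions in a single triangle with prescribed boundary orders, and then glue them.

\subsection{Reversing an order}
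Fix integers $k\geq1$ and $\ell\geq2$, and set $\beta:=(\ell+1)(k+2)$.

\begin{Exa}
Let $M$ chords cut off the corner $u$ of a triangle $ugg'$. Star their endpoints on $ug$, from $g$ towards $u$. All of these points get joined to $g'$. Now Lemma \ref{lem:sweep}, applied at $g'$, inserts the chords in the opposite order. So the order has been reversed on the side $ug'$, but the cost of a chord can be as large as $M+1$. In the next proposition we lower this cost by performing the same construction on blocks of chords, at several scales.
\end{Exa}

\begin{Prop}\label{prop:reverse}
The following properties hold.
\begin{enumerate}[label=(\alph*)]
\item Let $1\leq j\leq k$ and $1\leq M<\ell^j$. Consider a $j$-pencil with consecutive spokes $G_0,\dots,G_j$, and disjoint chords $c_1,\dots,c_M$ cutting off its apex, numbered from the base. Put $p_{i,t}:=G_i\cap c_t$. There is a resolution with boundary order
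\[
p_{0,1},\ p_{0,2},\ \dots,\ p_{0,M},\ p_{j,M},\ p_{j,M-1},\ \dots,\ p_{j,1}
\]
in which every chord costs at most $4^j\beta$. After the move at $p_{j,M}$, the triangle cut off by $c_M$ is a $j$-pencil, and no later move lies in it.
\item Let $0\leq j\leq k$ and $0\leq M<\ell^j$. Consider an undivided triangle $quv$ with disjoint chords $c_1,\dots,c_M,d_1,\dots,d_{M'}$. Assume that the $c_t$ cut off $q$ and are numbered away from $q$, and that the $d_t$ cut off $u$ and are numbered towards $u$. We also allow $d_1$ to join $v$ to the side $qu$. Prescribe a boundary order of the following form:
\begin{itemize}
\item first, the endpoints of $c_1,\dots,c_M$ on $qu$;
\item next, the endpoints of $d_1$, then those of $d_2$, and so on;
\item last, the endpoints of $c_1,\dots,c_M$ on $qv$.
\end{itemize}
There is a resolution with this boundary order in which every $c_t$ costs at most $2\cdot4^j\beta$ and every $d_t$ costs at most $j+2$.
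\end{enumerate}
\end{Prop}

\begin{proof}
When $M=0$, Statement (b) follows by applying Lemma \ref{lem:sweep} to $d_1,d_2,\dots$ in turn. In particular (b) holds for $j=0$. We now fix $j\geq1$, assume (b) for all smaller values, and prove first (a) and then (b).

Let $c_0$ be the base of the pencil, and put $p_{i,0}:=G_i\cap c_0$. For $0\leq i\leq j$, let $I_i$ consist of $M$ and of the multiples of $\ell^i$ in $[0,M]$. Thus
\[
\{0,\dots,M\}=I_0\supset I_1\supset\dots\supset I_j=\{0,M\}.
\]
For $t=1,\dots,M$ in turn, star the points $p_{i,t}$ with $t\in I_i$, by increasing $i$. The last of these moves is at $p_{j,M}$, and it leaves a $j$-pencil beyond $c_M$.

Let us describe the triangulation between $c_0$ and $c_M$. We call its part between $G_{i-1}$ and $G_i$ the \emph{$i$-th layer}. Take consecutive elements $s<s'$ of $I_i$, and let $s=t_0<\dots<t_r=s'$ be the elements of $I_{i-1}$ in $[s,s']$, so that $r\leq\ell$. Write
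\[
o:=p_{i,s},\qquad o':=p_{i,s'},\qquad q_a:=p_{i-1,t_a}.
\]
The points $q_1,\dots,q_r,o'$ were starred in this order. Hence the triangles of the $i$-th layer between $c_s$ and $c_{s'}$ are
\[
\Delta_a:=oq_aq_{a+1}\quad(0\leq a<r)\qquad\text{and}\qquad oq_ro'.
\]
In $\Delta_a$, the chords $c_t$ with $t_a<t<t_{a+1}$ cut off $q_{a+1}$, and there are fewer than $\ell^{i-1}$ of them. If $a>0$, then $c_{t_a}$ joins $q_a$ to the opposite side, and the $c_t$ with $s<t<t_a$ cut off $o$. No other chord meets the interior of $\Delta_a$. In $oq_ro'$ all the chords cut off $o$.

Let $X$ be the set of points where a chord crosses the interior of an edge. No such point lies on $G_0$. So each one lies on an edge of the form $oq_a$ or $oo'$ in exactly one layer, and we give it the number $i$ of that layer. Order $X$ by decreasing $i$, and for fixed $i$ by decreasing index of the chord, breaking ties arbitrarily. In the $i$-th layer, the points on $q_aq_{a+1}$ have number $i-1$. Therefore the order induced on $\partial\Delta_a$ is as in (b), with $(q,u,v)=(q_{a+1},o,q_a)$ and with $i-1$ in place of $j$. The order induced on the boundary of $oq_ro'$ is as in (b) with $M=0$. By the induction hypothesis and Lemma \ref{lem:glue}, we can complete the resolution, and the points on $G_j$ come in the required order.

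In the $i$-th layer, a chord either is an edge or passes through at most $\ell+1$ triangles. In at most one of them it cuts off the corner $q_{a+1}$. Its cost is thus at most
\[
\sum_{i=1}^j\bigl(2\cdot4^{i-1}\beta+(\ell+1)(i+1)\bigr)\leq\sum_{i=1}^j3\cdot4^{i-1}\beta<4^j\beta.
\]
This proves (a).

For (b) we may assume $M\geq1$. Star a point $z$ in the interior of the triangle cut off by $c_1$, and then star $j-1$ interior points of the edge $qz$. Each of these points has a new edge to $u$, which crosses $c_1$. We obtain the triangle $zuv$ and two $j$-pencils with base $qz$, one with apex $u$ and one with apex $v$. In each pencil the $c_t$ cut off the apex. Put $x_t:=c_t\cap zu$ and $y_t:=c_t\cap zv$.

Run the resolution (a) of the $c_t$ in the first pencil, with $G_0=qu$, up to the move at $x_M$. The triangles at $u$ are now those of a $j$-pencil with base on $c_M$, together with $ux_Mv$. Insert $d_1,d_2,\dots$ by Lemma \ref{lem:sweep}, at cost at most $j+2$ each. These moves affect only triangles at $u$. Next, run (a) in the second pencil, with $G_0=qv$, up to the move at $y_M$. This creates the triangle $zx_My_M$. Finally, complete the two resolutions, starring their remaining boundary points in the order
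\[
x_{M-1},\ y_{M-1},\ \dots,\ x_1,\ y_1.
\]
By Lemma \ref{lem:sweep}, applied at $z$, every segment $x_ty_t$ becomes an edge. Hence all the chords are resolved, and $c_t$ costs at most $2\cdot4^j\beta$.
\end{proof}

We can now treat a triangle with chords at all three corners, whose sides are subdivided one after the other.

\begin{Prop}\label{prop:triangle}
Consider disjoint chords of an undivided triangle $abc$, each cutting off a corner. Assume that every corner is cut off by at least one and by fewer than $\ell^k$ chords. There is a resolution whose boundary order runs first from $a$ to $b$, then from $a$ to $c$, and then from $b$ to $c$, and in which every chord costs at most $3\cdot4^k\beta$.
\end{Prop}
\begin{proof}
We speak of $a$-chords, $b$-chords and $c$-chords, and we write (a) and (b) for the two parts of Proposition \ref{prop:reverse}. Star an interior point $z$ close to $a$, and then $k-1$ points of $az$. This gives two $k$-pencils with base $az$ and apexes $b$ and $c$. Let $m_b$ and $m_c$ be the points where the $a$-chord farthest from $a$ meets $zb$ and $zc$.

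In the pencil with apex $b$, run (a) for the $a$-chords up to the move at $m_b$. A smaller $k$-pencil with apex $b$ remains. In it, run (a) for the $b$-chords, stopping just before the first move on $m_bb$. We have now starred all the endpoints on $ab$, in the required order. Do the same in the pencil with apex $c$. At this stage $zbc$ is divided into the triangles $zm_bm_c$, $cm_bm_c$ and $bcm_b$.

Star $k-1$ points of $m_bm_c$, which turns the first two of these triangles into $k$-pencils. Insert the remaining $a$-chords into $zm_bm_c$ by Lemma \ref{lem:sweep}, working towards $z$. This stars the points of $zm_b$ and $zm_c$ in the order needed to complete the two resolutions of the $a$-chords.

Finally, star the endpoints on $bc$ from $b$ to $c$, following each endpoint of a $c$-chord by the point of the same chord on $m_bc$. Then star the points of the chords on $bm_b$ starting from $b$, and those on $cm_c$ starting from $c$. This is the order required by (b) in the triangle $bcm_b$, with $(q,u,v)=(b,c,m_b)$. It is also the order required by (a) in the pencil $cm_bm_c$, with $G_0=m_bc$, and by the two resolutions left unfinished. We conclude by Lemma \ref{lem:glue}.

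A $b$-chord costs at most $4^k\beta+2\cdot4^k\beta$. Any other chord costs at most $2\cdot4^k\beta+k+2$.
\end{proof}

\subsection{The insertion theorem}

\begin{Thm}\label{thm:insert}
There is a function $J(L)=2^{O(\sqrt{\log(L+2)})}$ with the following property. Let $S$ be a triangulation of a polygon. Consider segments in the polygon joining vertices of $S$, whose relative interiors are disjoint and contain no vertex. Assume that the interior of each triangle meets at most $L$ segments. Then $S$ has a stellar subdivision in which all the segments are unions of edges, and in which each region cut out of a triangle of $S$ by the segments contains at most $J(L)$ triangles.
\end{Thm}
\begin{proof}
Discard the segments that are edges of $S$. Go through the vertices $v$ of $S$, one at a time. On every current edge at $v$, star a point which is very close to $v$ and lies on no segment. Each triangle at $v$ is replaced by three, so a triangle of $S$ ends up divided into at most $27$ triangles. Call a triangle of the resulting triangulation $S'$ \emph{small} if it contains a vertex $v$ of $S$. The only segments that meet it are those starting at $v$. In the other triangles of $S'$, the segments give disjoint chords, each cutting off a corner.

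On every edge of $S'$ that contains no vertex of $S$, mark one point very close to each end. In every triangle which is not small, add the three chords that cut off its corners at the marked points. Set $k:=\lceil\sqrt{\log(L+2)}\rceil$ and $\ell:=2^k$. Then each corner of such a triangle is cut off by at least one and at most $L+1<\ell^k$ chords.

Number the vertices of $S'$ and list its edges lexicographically. Order the marked points and the points where segments cross edges according to this list, running along each edge from its smaller to its larger end. In a triangle which is not small, we get the boundary order of Proposition \ref{prop:triangle}. In a small triangle all the starred points lie on the side opposite to $v$ and get joined to $v$, so the segments become edges with no further moves. By Lemma \ref{lem:glue} we obtain a stellar subdivision containing all the segments.

It remains to count. Take a region cut out by the chords in a triangle of $S'$ which is not small. At most three chords bound it, and they carry at most $9\cdot4^k\beta$ vertices. By Condition (iii) in Definition \ref{def:res}, each interior vertex of the region has a new edge crossing one of these chords. The crossing point is a vertex at the end, and distinct new edges give distinct points. So the region has $O(4^k\beta)$ vertices, and hence $O(4^k\beta)$ triangles. A region as in the statement meets each of at most $27$ triangles of $S'$ either in at most four regions of this kind or, if the triangle is small, in at most three triangles. Since $4^k\beta=2^{O(k)}$, the proof is complete.
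\end{proof}

\section{Common stellar subdivisions}\label{sec:common}

We now have to turn a refinement into a common stellar subdivision. A polynomial bound will be enough, provided that it depends only on the local size of the refinement. As in \cite[Section 3]{AP}, we put all the vertices on rays from suitable points. We choose these points along a spanning tree, so that the rays have to be inserted only once.

Let $x$ be an interior point of a side of a triangle $T$. A \emph{ray} is a maximal segment in $T$ starting at $x$.

\begin{Lem}\label{lem:rays}
Consider a triangulation of $T$ with $E$ edges, having $x$ as a vertex. Take the rays through all the other vertices, and assume that they end at vertices. Then they can be made unions of edges by starring at most $3E^3$ points, all of which lie on these rays and in the interior of $T$.
\end{Lem}
\begin{proof}
There are at most $E$ rays. Treat them in angular order. On each ray, star the points where it crosses edges, starting from $x$. Each point gets joined to the previous vertex on the ray, so the ray becomes a union of edges.

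Let us count the edges with an endpoint strictly beyond the current ray. If a triangle is crossed by the ray, its part beyond the ray is a triangle or a quadrilateral, and receives no vertices other than its corners. So it gains an edge only in the second case, and then exactly one. In that case the crossed triangle has an edge with both ends beyond the ray. This is an edge of the initial triangulation, so there are at most $2E$ such triangles. Hence the count never exceeds $E+2E^2$. This bounds the number of moves on each ray.
\end{proof}

\begin{Prop}\label{prop:local}
Let $B$ refine a triangulation $A$ of a polygon, with at most $h$ triangles of $B$ in each triangle of $A$. Then $A$ and $B$ have a common stellar subdivision with $O(h^3|A|)$ triangles.
\end{Prop}
\begin{proof}
Choose a spanning tree of the dual graph of $A$, rooted at a triangle with a side on the boundary of the polygon. For a triangle $T$ of $A$, let $e_T$ be the side shared with its parent. For the root, let $e_T$ be a side on the boundary. Choose an interior point $x_T$ of $e_T$. Rays in $T$ will start at $x_T$.

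We first subdivide $B$. Star all the points $x_T$. Then, in all the triangles $T$, take the rays through the present vertices, and star their endpoints. The added vertices lie on edges of $A$. So every ray through a vertex now ends at a vertex, and each $T$ contains $O(h)$ edges. Apply Lemma \ref{lem:rays} in each $T$. We get a stellar subdivision $B^*$ of $B$ with $O(h^3|A|)$ triangles.

In $B^*$, two consecutive rays of $T$ bound a triangle with a corner at $x_T$, and all the vertices in this sector lie on the two rays. The triangles of the sector form a chain from its outer side to $x_T$, and each triangle of the chain advances one vertex along one of the rays. This orders the vertices in the relative interiors of the two rays. Starring them in this order, in the undivided sector, reproduces $B^*$ there. On each single ray the order runs towards $x_T$. Since the sectors form a path, their orders can be merged, one sector at a time, into a total order. We have proved the following fact.
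\begin{itemize}
\item[($*$)] Triangulate $T$ by joining $x_T$ to all the vertices of $B^*$ on the two sides other than $e_T$. Then $B^*|_T$ is obtained from this triangulation by moves in the interior of $T$ and on $e_T$.
\end{itemize}

We now reach $B^*$ from $A$. First star the points $x_T$, treating parents before children. Then $x_T$ is the first point starred in $T$, and any point starred afterwards on the other two sides of $T$ gets joined to $x_T$. Next, star the vertices of $B^*$ on the edges of $A$ that are not of the form $e_T$. Finally, apply ($*$) to all the triangles, treating children before parents. When we arrive at $T$, the sides shared with its children have already received all their vertices, and $e_T$ has received only $x_T$. So $T$ is triangulated as ($*$) requires. The moves in $T$ affect no other triangle except its parent. Hence the result is $B^*$.
\end{proof}

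\begin{Thm}\label{thm:upper}
If $A$ and $B$ triangulate the same polygon and $|A|,|B|\leq n$, where $n\geq2$, then they have a common stellar subdivision with at most $n^2\,2^{O(\sqrt{\log n})}$ triangles.
\end{Thm}
\begin{proof}
Starring in each triangulation the vertices of the other, we may assume that $A$ and $B$ have the same vertices and $O(n)$ triangles. Call \emph{cell} a two-dimensional intersection of a triangle of $A$ with a triangle of $B$. There are $O(n^2)$ cells.

Apply Theorem \ref{thm:insert} to $A$ and the edges of $B$, and separately to $B$ and the edges of $A$. We obtain stellar subdivisions $A_1$ of $A$ and $B_1$ of $B$. In both of them every cell is a union of at most $K$ triangles, where $K=2^{O(\sqrt{\log n})}$.

Let $B_2$ be obtained from $B_1$ by starring the vertices of $A_1$. A cell contains at most $3K$ of these vertices, and hence at most $7K$ triangles of $B_2$. Divide the edges of $A_1$ at the vertices of $B_2$. The interior of a triangle of $B_2$ meets at most $3K$ of the resulting segments. By Theorem \ref{thm:insert} again, $B_2$ has a stellar subdivision $B_3$ which refines $A_1$ and has at most $h:=7K\cdot J(3K)$ triangles in each triangle of $A_1$.

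Proposition \ref{prop:local} gives a common stellar subdivision of $A_1$ and $B_3$ with $O(h^3Kn^2)$ triangles. Since $h=2^{O(\sqrt{\log n})}$, the result follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we follow a sequence of moves along one horizontal line. We show that two adjacent triangles pointing in opposite directions give rise to two such pairs at a smaller scale.

\subsection{Opposite pairs}
Fix a sequence of moves in a triangulated rectangle, and a horizontal line $H$ which crosses the rectangle and contains no vertex at any stage. Let $d(v)$ be the distance from a point $v$ to $H$. Throughout this subsection we assume that there is $\lambda\geq1$ such that
\begin{equation}\label{eq:good}
d(p)\geq d(z)/\lambda\quad\text{whenever $pz$ is a new edge of the move at $p$.}
\end{equation}
We also assume that, at the end, every triangle meeting $H$ has all its vertices at distance less than $1$ from $H$.

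A triangle meeting $H$ has \emph{type $U$} if exactly one of its vertices is above $H$, and \emph{type $D$} otherwise. A move at $p$ \emph{splits} a triangle of type $U$ if $p$ lies in the triangle and above $H$. It splits a triangle of type $D$ if $p$ lies in the triangle and below $H$.

Suppose that a move at a point $p$ of a triangle meeting $H$ does not split it. Then all its pieces that meet $H$ have its type. Moreover, write the triangle as $abw$, with $b$ and $w$ on the same side of $H$. If $p\notin ab$, then the piece containing $ab$ is $abp$, and
\begin{equation}\label{eq:free}
d(p)\geq\min\{d(w),\,d(b)/\lambda\}.
\end{equation}
Indeed, either $p\in bw$, or $pb$ is a new edge.

\begin{Def}
An \emph{opposite pair} consists of a triangle of type $U$ and a triangle of type $D$ which are present at the same stage and are consecutive along $H$. Its \emph{trace} is the intersection of their union with $H$. The pair is \emph{$r$-wide} if $d(v)\geq r$ for each of its four vertices.
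\end{Def}

\begin{Prop}\label{prop:branch}
If $r\geq\lambda^8$, then the trace of an $r$-wide opposite pair contains the traces of two $(r/\lambda^8)$-wide opposite pairs, and these two traces have disjoint interiors.
\end{Prop}
\begin{proof}
Let $I$ be the given trace. Up to a reflection, the triangle of type $U$ is on the left. At each later stage we select an opposite pair, called the \emph{window}, contained in the previous window and again with type $U$ on the left. We start with the given pair. Write the window as $abw$ and $abx$, where $a,x$ are above $H$ and $b,w$ are below. A move at $p$ is of one of three kinds.
\begin{itemize}
\item A \emph{neutral} move splits neither triangle of the window. Then $p\notin ab$, and the new window consists of the two triangles containing $ab$.
\item An \emph{upper} move splits $abw$. From left to right, the pieces of $abw$ are $apw$, $pbw$ and $apb$, of types $D$, $U$ and $D$. The first is absent if $p\in aw$, and the last is absent if $p\in ab$. The new window consists of the two triangles containing $pb$, namely $pbw$ and one of $apb$, $pbx$.
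\item A \emph{lower} move splits $abx$. It is treated in the same way, after a rotation by $180^\circ$.
\end{itemize}

The \emph{guards} are the triangles immediately to the left and to the right of the window along $H$, provided that they meet $H$ inside $I$. Initially there are none. We stop at the first move for which one of the following events occurs.
\begin{enumerate}
\item A guard is split. Then its pieces contain an opposite pair, and the new window is another one.
\item No guard is split, but the type of the guard on one side changes. A move leaves at most one piece of the old window on each side of the new window along $H$. So the new guard forms an opposite pair with the old guard or with a piece of it, and the new window is another one.
\item The left guard has type $D$ and the right guard has type $U$. Then each guard forms an opposite pair with the adjacent triangle of the window.
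\end{enumerate}
In each case we get two opposite pairs whose traces lie in $I$ and have disjoint interiors. We must show that we stop, and that these pairs are wide enough.

After an upper move one of the guards has type $D$: it is $apw$ if $p\in ab$, and $abx$ otherwise. Likewise, after a lower move one of the guards has type $U$. Until we stop, the type of the guard on a given side does not change. Suppose that an upper and a lower move have both occurred and we have not stopped. Since (3) is excluded, the left guard has type $U$ and the right guard has type $D$. Then the next move which is not neutral stops the process. Indeed, an upper move splits the left guard if $p\in aw$, and otherwise makes $apw$ the left guard. A lower move is symmetric.

Therefore the moves before the stop form at most two consecutive runs, each consisting of neutral moves and of moves of just one other kind. Consider a run of neutral and upper moves starting from a $\rho$-wide window. The vertex $b$ never changes. The vertex $w$ changes only in neutral moves, so $d(w)\geq\rho/\lambda$ throughout, by \eqref{eq:free}. In an upper move, $pb$ or $pw$ is a new edge, so $d(a)\geq\rho/\lambda^2$ throughout, by \eqref{eq:good}. The vertex $x$ is replaced either by a former vertex $a$ or as in \eqref{eq:free}, so $d(x)\geq\rho/\lambda^3$. The same estimate holds for lower moves. It follows that, before the stop, the window is always $(r/\lambda^6)$-wide. Since $r/\lambda^6\geq1$, such a window cannot belong to the final triangulation. So we do stop.

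When a piece of the old window becomes a guard, its vertices are vertices of the old or of the new window. Until another such piece replaces it, the guard on that side shares two vertices with the window, and its third vertex changes only as in \eqref{eq:free}. Hence, before the stop, all the vertices of the guards satisfy $d\geq r/\lambda^7$. The point $p$ of the stopping move lies in the window or in a guard, so $d(p)\geq r/\lambda^8$ by \eqref{eq:good}. Every vertex of the two pairs is either $p$ or a vertex of the previous window or guards. The proof is complete.
\end{proof}

\subsection{The example}
Divide the square $[0,n]^2$ into $n$ vertical strips of width $1$, and cut each strip by a diagonal. Call this triangulation $A_n$. Define $B_n$ in the same way with horizontal strips.

\begin{Thm}\label{thm:lower}
Let $n\geq4$ and let $S$ be a stellar subdivision of $A_n$ refining $B_n$. Then each vertical strip contains at least $\frac1{49}\,n\,2^{\sqrt{\frac18\log(n/4)}}$ triangles of $S$.
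\end{Thm}
\begin{proof}
Fix a vertical strip, and consider only the moves, edges and triangles in it. Write the final number of triangles in the strip as $Nn$. We have $N\geq1$. Since $S$ refines $B_n$, each of its edges and triangles has vertical extent at most $1$. The new edges of the moves are unions of edges of $S$ and do not overlap. So the sum of their vertical extents is at most $3Nn$.

We choose the height of $H$ in $[n/4,3n/4]$ as follows. For each new edge $pz$ of a move at $p$, with vertical extent $e$, exclude the heights within $e/(48N)$ of the height of $p$. This excludes a set of measure at most $n/8$. Exclude the heights at which the horizontal line meets more than $8N$ triangles of $S$, which also form a set of measure at most $n/8$. Exclude the heights of the vertices. Some height remains, and we let $H$ be the line at that height.

For a new edge $pz$ as above, we have $48N\,d(p)\geq e\geq d(z)-d(p)$. Thus \eqref{eq:good} holds with $\lambda:=49N$. The second assumption of the previous subsection holds because $S$ refines $B_n$.

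The two initial triangles form an $(n/4)$-wide opposite pair. Put
\[
m:=\left\lfloor\frac{\log(n/4)}{8\log\lambda}\right\rfloor.
\]
Applying Proposition \ref{prop:branch} in $m$ rounds, we find $2^m$ opposite pairs whose traces have disjoint interiors. Each trace contains the intersection of $H$ with some triangle of $S$. Hence $2^m\leq8N$, and so $m+1\leq\log\lambda$. It follows that $8(\log\lambda)^2\geq\log(n/4)$, which is the stated inequality.
\end{proof}

Summing over the $n$ strips, we obtain Theorem \ref{thm:B}.

\section{Toric threefolds}\label{sec:toric}

We refer to \cite{CLS} for fans and toric varieties. A complete simplicial fan in $\mathbb Z^3$ is a geodesic triangulation of the sphere whose vertices lie on rational rays. A star subdivision is a move at a rational point, and gives a weighted blowup of the associated threefold.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $A$ and $B$ be two such triangulations. We first make a hole in the sphere. In both of them, star a point $p$ which lies on no edge. Then star a general point $p'$ close to $p$, and a general point $p''$ close to the midpoint of $pp'$. Now $\delta:=pp'p''$ is a triangle of both triangulations. Star a common interior point of $\delta$. After any further moves outside the interior of $\delta$, the triangulation of $\delta$ is the cone from this point over its subdivided boundary. It is therefore enough to make the triangulations agree on the disc complementary to $\delta$.

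The constructions of Sections \ref{sec:insert} and \ref{sec:common} are made triangle by triangle, and central projection identifies a spherical triangle with a planar one. The only global properties used are that the dual graph is connected and that there is a boundary edge. So Theorem \ref{thm:upper} holds for our disc. Each starred point is either an intersection of rational segments or is chosen in an open subset of a rational segment or triangle. Hence all the points can be taken rational. Since each move adds one vertex, we get $F(n)\leq n^2\,2^{O(\sqrt{\log n})}$.

For the lower bound, place $A_m$ and $B_m$ in the plane at height $1$ and take the cones over them. Complete both fans by joining their boundary cones to the ray through $(-m,-m,-2)$. Each fan has $4m+2$ maximal cones. A sequence of star subdivisions restricts to a sequence of moves on the square, and a move adds at most two triangles. Theorem \ref{thm:B}, with $m=\lfloor(n-2)/4\rfloor$, now gives $F(n)\geq n^2\,2^{\Omega(\sqrt{\log n})}$.
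\end{proof}

\section{Final remarks}\label{sec:final}

The constants multiplying $\sqrt{\log n}$ in Theorems \ref{thm:A} and \ref{thm:B} do not match, and we have not tried to optimize them. We do not know whether $\log(F(n)/n^2)/\sqrt{\log n}$ has a limit.

Taking joins with a simplex, the lower bound of Theorem \ref{thm:B} holds in every dimension at least $2$. The upper bound relies on the fact that the points of an edge are linearly ordered, and our method does not determine the exponent in higher dimensions.

Finally, the points that we star need not be sums of the primitive generators of a cone. Thus the upper bound in Theorem \ref{thm:C} concerns weighted blowups only, and gives no estimate for the smooth factorizations of \cite{TZ}.

\end{document}
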